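\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhocrit}{\rho_{\mathrm c}}
\newcommand{\txtd}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A Short Proof of the Growth Law for Model Spaces\\
of Space-Fractional SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berglund and Kuehn on the number of
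negative-homogeneous symbols in the regularity structure of a space-fractional
SPDE near criticality. One identity reduces the problem to counting regular
rooted trees, for all degrees of the nonlinearity at once. We also prove the
required tree asymptotics, by differentiating P\'olya's functional equation
inside its disc of convergence and applying Cauchy's formula. The argument
yields an asymptotic equivalent in addition to the known two-sided bounds, and
it corrects the numerical values of the growth exponent.
\end{abstract}

\leftline{\small{\it Mathematics Subject Classification.\/}
60H15, 35R11 (primary), 05C05, 05A16 (secondary).}

\section{Introduction}

This work concerns the stochastic partial differential equation (SPDE)
\begin{equation}
\label{eq:SPDE}
 \partial_t u=-(-\Delta)^{\rho/2}u+f(u)+\xi
\end{equation}
on the $d$-dimensional torus, where $\rho\in(0,2]$, $f$ is a polynomial of
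degree $N\geq2$, and $\xi$ is space-time white noise. Hairer's theory of
regularity structures~\cite{Hairer} attaches to~\eqref{eq:SPDE} a model space
spanned by abstract symbols. Those of negative homogeneity govern the
renormalisation of the equation. Their number $c_F(N,d,\rho)$ is finite in the
locally subcritical regime
\[
 \rho>\rhocrit:=d\,\frac{N-1}{N+1}\;.
\]
The main theorem of Berglund and Kuehn~\cite[Thms.~4.18 and~4.20]{BK} describes
how this number diverges at the threshold:
\begin{equation}
\label{eq:law}
 c_F(N,d,\rho)\asymp(\rho-\rhocrit)^{3/2}
 \exp\biggl\{\frac{\beta_Nd}{\rho-\rhocrit}\biggr\}\;.
\end{equation}
Our aim is to prove~\eqref{eq:law} directly from the definition of the symbols.
\medskip

The proof in~\cite{BK} has two layers. The first one is combinatorial. An
induction on lattice polygons determines the possible numbers of noises and
integrations in a symbol. Linear systems for the degree vectors then classify
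the negative-homogeneous trees, with cases depending on $N$, on the number of
edges modulo $N$ and on the degree of the root. Polynomial decorations are
treated afterwards. The conclusion is that regular trees dominate, the other
trees being much smaller pruned regular trees. Berglund and Bruned~\cite{BB}
use this description for $N=2$ in their study of counterterms.

We keep from~\cite{BK} the idea that regular trees dominate, but we need no
classification. If every product is padded to $N$ factors with the unit symbol,
then every symbol comes from a regular tree, and its homogeneity is found by
counting leaves. The device of treating the unit and the monomials as leaves is
borrowed from the work of Chandra, Moinat and Weber~\cite{CMW} on a priori
bounds for the cubic equation.
\medskip

The second layer, quoted in~\cite{BK}, is the asymptotic enumeration of
unordered trees due to P\'olya~\cite{Polya} and Otter~\cite{Otter}. This is
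where the power $3/2$ comes from. Its usual proof locates the singularities of
the generating series by Pringsheim's theorem and the implicit function
theorem, obtains a square-root expansion by Weierstrass preparation, and
concludes by Darboux's method or singularity analysis~\cite{FO}. Bell, Burris
and Yeats~\cite{BBY} give a complete account. For trees without degree
restrictions, Stufler~\cite{Stufler} gives a probabilistic proof based on local
estimates for randomly stopped sums.

We start from P\'olya's equation and his first observations on it, but we never
continue the series beyond its disc. The point is that the \emph{square} of the
denominator arising in implicit differentiation is continuously differentiable
up to the boundary. This determines the blow-up of the second derivative of the
series. The blow-up has order greater than one, and in this range it is well
known that Cauchy's formula on an interior circle controls the coefficients
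(cf.~\cite{FO}).
\medskip

The results are the following.
\begin{enumerate}
\item The identity~\eqref{eq:hom} traps $c_F$ between two explicit tree counts;
see Proposition~\ref{prop:sandwich}. This replaces the whole first layer.
\item The P\'olya--Otter asymptotics has a short proof inside the disc; see
Proposition~\ref{prop:trees}. A reader who accepts this classical result, as is
done in~\cite{BK}, only needs its statement.
\item The law~\eqref{eq:law} holds for all $N\geq2$ and all
$\rho\in(\rhocrit,2]$, and it can be refined to an asymptotic equivalent; see
Theorem~\ref{thm:main}. The formula for $\beta_N$ is that
of~\cite[Thm.~4.20]{BK}. However, the values of $\beta_2$ and $\beta_3$ printed
in~\cite{BK} have to be divided by $2$ and $3$ respectively; see
Remark~\ref{rmk:beta}.
\item The same identity gives the bounds of~\cite[Thm.~4.12]{BK} on the number
of distinct negative homogeneities; see Corollary~\ref{cor:hF}.
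\end{enumerate}

Section~\ref{sec:model} defines the symbols and reduces the problem to trees.
The trees are counted in Section~\ref{sec:trees}, and the growth law is deduced
in Section~\ref{sec:growth}.

\medskip\noindent
\textbf{Notations:} We write $g\asymp h$ if $g/h$ lies between two positive
constants, and $g\sim h$ if $g/h\to1$. Implicit constants depend only on $N$
and $d$. The coefficient of $x^n$ in a power series $g$ is denoted by $[x^n]g$.
All references to~\cite{BK} are to the arXiv version dated February 25, 2017.

\section{The Model Space}
\label{sec:model}

\subsection{Symbols and Homogeneities}

Symbols are formal expressions built from a noise $\Xi$ and monomials
$X^k=X_0^{k_0}\cdots X_d^{k_d}$, using an integration operator $\cI_\rho$ and a
commutative, associative product with unit $\mathbf 1=X^0$. Their homogeneity
is additive under products and satisfies
\[
 |\Xi|_\fs=\alpha_0:=-\frac{\rho+d}2-\kappa\;,\qquad
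 |X^k|_\fs=|k|_\fs:=\rho k_0+k_1+\dots+k_d\;,\qquad
 |\cI_\rho(\tau)|_\fs=|\tau|_\fs+\rho\;.
\]
The basis $\cF_F$ of the model space is the smallest set that contains $\Xi$
and all products of at most $N$ factors, each of which is a monomial or has the
form $\cI_\rho(\tau)$ with $\tau\in\cF_F$. This is the set generated by the
recursion in~\cite[Sec.~4.2]{BK}. Since $\mathbf 1$ is a monomial, we may
assume that each product has \emph{exactly} $N$ factors. Symbols containing
$\cI_\rho(X^k)$ are customarily discarded; our proofs apply with or without
this convention. We call $\tau$ \emph{negative} if $|\tau|_\fs<0$. Let $c_F$ be
the number of negative elements of $\cF_F$, and $h_F$ the number of their
distinct homogeneities.

In~\cite{BK}, the constant $\kappa>0$ is arbitrarily small. We make this
quantitative by assuming
\begin{equation}
\label{eq:range}
 \rhocrit<\rho\leq2\;,\qquad 0\leq\kappa\leq\delta^2/4\;,
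 \qquad\text{where }\delta:=\rho-\rhocrit\;.
\end{equation}
The count will be expressed through the quantities
\begin{equation}
\label{eq:aeps}
 a:=-|\cI_\rho(\Xi)|_\fs=\frac d{N+1}-\frac\delta2+\kappa\;,\qquad
 \eps:=\rho-(N-1)a=\frac{N+1}2\,\delta-(N-1)\kappa\;.
\end{equation}
Note that $\kappa\leq\delta/2$, and hence $\eps\geq\delta>0$.

\subsection{Reduction to Regular Trees}

A \emph{regular tree} is a finite rooted tree, taken up to isomorphism, in
which every vertex is either a leaf or an inner vertex with $N$ unordered
children. Its \emph{size} is the number $n$ of inner vertices. It has $Nn+1$
vertices, of which $(N-1)n+1$ are leaves. Let $t_n$ be the number of regular
trees of size $n$, and set $S_m=t_0+\dots+t_m$.

Take a regular tree of size $n\geq1$, and label each leaf by $\cI_\rho(\Xi)$ or
by a monomial. Working towards the root, multiply the children of each inner
vertex, and apply $\cI_\rho$ to the product unless the vertex is the root. By
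induction on the definition of $\cF_F$, every $\tau\in\cF_F\setminus\{\Xi\}$
is obtained in this way from at least one labelled tree.

Suppose that $r$ leaves carry monomials, with product $X^k$. Then $\tau$ is
made of these monomials, of $p=(N-1)(n-1)+N-r$ copies of $\cI_\rho(\Xi)$, and
of $n-1$ further integrations. Therefore
\begin{equation}
\label{eq:hom}
 |\tau|_\fs=(n-1)\rho-pa+|k|_\fs=(n-1)\eps-(N-r)a+|k|_\fs\;.
\end{equation}

The symbols obtained with $r=0$ belong to $\cF_F$, and we call them
\emph{full}. We regard $\Xi$ as the full symbol of size $0$. Any other full
symbol is a product $\cI_\rho(\tau_1)\cdots\cI_\rho(\tau_N)$ with full
$\tau_i$, and it determines the multiset $\{\tau_1,\dots,\tau_N\}$. By
induction it determines its tree, so there are exactly $t_n$ full symbols of
size $n$.

\begin{prop}
\label{prop:sandwich}
Let $\lambda=\max\{a,0\}/\eps$, $m=\lceil N\lambda\rceil$ and
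$\ell=\lceil(N-1)\lambda\rceil$. Then
\begin{equation}
\label{eq:sandwich}
 S_m\leq c_F\leq S_m+\bigl((d+1)N\ell\bigr)^{N-1}S_\ell\;.
\end{equation}
\end{prop}

\begin{proof}
If $a\leq0$, the first equality in~\eqref{eq:hom} shows that only $\Xi$ is
negative, so $c_F=1=S_0$. Assume $a>0$. A full symbol of size $n$ is negative
if and only if $n-1<N\lambda$, that is, $n\leq m$. This accounts for $S_m$
symbols.

Every other negative symbol comes from a labelled tree with $r\geq1$ and
\[
 0\leq(n-1)\eps+|k|_\fs<(N-r)a\;.
\]
It follows that
\begin{equation}
\label{eq:constraints}
 r\leq N-1\;,\qquad n\leq\ell\;,\qquad |k|_\fs<(N-1)a<\rho\leq2\;.
\end{equation}
In particular, the only possible monomial labels are
$\mathbf 1,X_1,\dots,X_d$. There are at most $S_\ell$ choices for the tree,
which has at most $N\ell$ leaves. The labelling is specified by a list of $N-1$
pairs (leaf, monomial), with repetitions if $r<N-1$. This gives the upper
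bound.
\end{proof}

\begin{ex}
\label{ex:small}
Let $N=d=2$ and $\rho=0.9$. As $\kappa\to0$ we have $a\to0.55$ and
$\eps\to0.35$, so that $m=4$ and $\ell=2$ for small $\kappa$. There are
$1+1+1+2+3=8$ negative full symbols. The other negative symbols are
$\cI_\rho(\Xi)$, $\cI_\rho(\cI_\rho(\Xi)^2)$ and
$\cI_\rho(\Xi)\cI_\rho(\cI_\rho(\Xi))$. Thus $c_F=11$.
\end{ex}

\section{Counting Regular Trees}
\label{sec:trees}

Let $T(x)=\sum_{n\geq0}t_nx^n$, and let $\gamma=\gamma_N$ be its radius of
convergence.

\subsection{The Functional Equation}

A regular tree is either a leaf, or a root carrying a multiset of $N$ regular
trees. If $s$ marks the number of elements, multisets of trees have the
generating series
$\prod_{n\geq0}(1-sx^n)^{-t_n}=\exp\sum_{j\geq1}s^jT(x^j)/j$. This yields
P\'olya's equation
\begin{equation}
\label{eq:Polya}
 T(x)=\Phi(x,T(x))\;,\qquad
 \Phi(x,y):=1+x\,[s^N]\exp\biggl\{sy+\sum_{j=2}^N\frac{s^j}jT(x^j)\biggr\}\;.
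\end{equation}
The series $\Phi$ has nonnegative coefficients, and it is a polynomial in $y$
with leading term $xy^N/N!$.

A tree can be recovered from the sequence of leaves and inner vertices met in a
depth-first traversal. Hence $1\leq t_n\leq2^{Nn+1}$, and so
$2^{-N}\leq\gamma\leq1$. On $(0,\gamma)$ we have $T(x)\geq xT(x)^N/N!$, which
implies $T(\gamma)<\infty$ because $N\geq2$. Since $t_n\geq1$, this forces
$\gamma<1$. Consequently $\Phi$ is analytic for $|x|<\sqrt\gamma$, a disc which
contains $K:=\{x\in\mathbb C\colon|x|\leq\gamma\}$.

From now on, all partial derivatives of $\Phi$ are evaluated at $(x,T(x))$.
Like $T$, they are power series in $x$ with nonnegative coefficients that
converge at $\gamma$, so they are continuous on $K$. The leading term of $\Phi$
shows that $\Phi_x$ and $\Phi_{yy}$ are positive on $(0,\gamma]$.
Differentiating~\eqref{eq:Polya} for $|x|<\gamma$ gives
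\begin{equation}
\label{eq:first}
 DT'=\Phi_x\;,\qquad\text{where } D:=1-\Phi_y\;.
\end{equation}

\begin{lem}
\label{lem:zero}
The function $D$ vanishes at $\gamma$, and nowhere else in $K$.
\end{lem}

\begin{proof}
By~\eqref{eq:first}, $D>0$ on $(0,\gamma)$, so $D(\gamma)\geq0$. Suppose that
$D(\gamma)>0$. Then $\Phi(\gamma,y)<y$ for some $y>T(\gamma)$, and thus
$\Phi(x,y)<y$ for some $x\in(\gamma,\sqrt\gamma)$. Let $T_j$ be the truncation
of $T$ at degree $j$. Owing to the factor $x$ in~\eqref{eq:Polya}, the series
$\Phi(\cdot,T_j(\cdot))$ agrees with $T$ up to degree $j+1$, so
$T_{j+1}(x)\leq\Phi(x,T_j(x))$. Starting from $T_0=1<y$, we obtain $T_j(x)<y$
for all $j$. This contradicts $x>\gamma$, and hence $D(\gamma)=0$.

Now write $\Phi_y=\sum_ne_nx^n$, where $e_n\geq0$ and $e_1\geq1/(N-1)!$. For
$x\in K\setminus\{\gamma\}$,
\[
 \operatorname{Re}D(x)=\sum_ne_n\bigl(\gamma^n-\operatorname{Re}(x^n)\bigr)
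 \geq e_1(\gamma-\operatorname{Re}x)>0\;.\qedhere
\]
\end{proof}

\subsection{Asymptotics of the Coefficients}

\begin{prop}[P\'olya, Otter]
\label{prop:trees}
One has $0<\gamma<1$, and there exists $b_N>0$ such that
$t_n\sim b_Nn^{-3/2}\gamma^{-n}$ as $n\to\infty$.
\end{prop}

\begin{proof}
The first claim was shown above. From $D'=-\Phi_{xy}-\Phi_{yy}T'$
and~\eqref{eq:first} we obtain, for $|x|<\gamma$,
\begin{align}
\label{eq:square}
 -(D^2)'&=2\Phi_{yy}\Phi_x+2\Phi_{xy}D=:G\;,\\
\label{eq:second}
 D^3T''&=\Phi_{yy}\Phi_x^2+2\Phi_{xy}\Phi_xD+\Phi_{xx}D^2\;.
\end{align}
Both right-hand sides are continuous on $K$ and positive at $\gamma$.
Integrating~\eqref{eq:square} along the segment from $x\in K$ to $\gamma$ gives
\[
 D(x)^2=(1-x/\gamma)E(x)\;,\qquad
 E(x):=\gamma\int_0^1G\bigl(x+s(\gamma-x)\bigr)\,\txtd s\;.
\]
The function $E$ is continuous on $K$ and $E(\gamma)>0$. By
Lemma~\ref{lem:zero}, it has no zero in $K$ and is positive on $[0,\gamma]$.
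As $K$ is a disc, $E$ has a continuous square root which is positive on
$[0,\gamma]$. Then $D=(1-x/\gamma)^{1/2}E^{1/2}$, the sign being fixed by
$D(0)=1$. Inserting this in~\eqref{eq:second} shows that
\[
 T''(\gamma z)=(1-z)^{-3/2}H(z)\qquad\text{for }|z|<1\;,
\]
where $H$ is continuous on the closed unit disc and $H(1)>0$.

It remains to replace $H(z)$ by $H(1)$. Let $R(z)=(1-z)^{-3/2}(H(z)-H(1))$. By
continuity of $H$, for every $\eta>0$ there is a $C_\eta$ such that
$|R(z)|\leq\eta|1-z|^{-3/2}+C_\eta$ for $|z|<1$. On the circle
$z=(1-1/n)\mathrm e^{\mathrm i\theta}$, with $n\geq2$ and $|\theta|\leq\pi$, we
have $|z|^{-n}\leq4$ and
\[
 |1-z|^2=n^{-2}+4(1-1/n)\sin^2(\theta/2)\geq n^{-2}+\theta^2/5\;.
\]
Cauchy's formula on this circle, with the substitution $\theta=v/n$, gives
\[
 \bigl|[z^n]R\bigr|\leq
 \frac{2\eta\sqrt n}\pi\int_{\mathbb R}(1+v^2/5)^{-3/4}\,\txtd v+4C_\eta\;.
\]
The integral is finite and $\eta$ is arbitrary, so $[z^n]R=o(\sqrt n)$. Since
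$[z^n](1-z)^{-3/2}=(2n+1)\binom{2n}n4^{-n}\sim2\sqrt{n/\pi}$, we conclude that
\[
 (n+1)(n+2)\,t_{n+2}\,\gamma^n=[z^n]T''(\gamma z)\sim2H(1)\sqrt{n/\pi}\;.
 \qedhere
\]
\end{proof}

\section{Growth of the Model Space}
\label{sec:growth}

\subsection{Counting Negative Symbols}

As in~\cite[Thm.~4.20]{BK}, let $\alpha_N$ be the radius of convergence of the
series that counts regular trees by their number of vertices. This series is
$\sum_nt_nx^{Nn+1}$, so $\alpha_N=\gamma_N^{1/N}$. Set
\begin{equation}
\label{eq:beta}
 \beta_N=\frac{2N^2}{(N+1)^2}\log(\alpha_N^{-1})
        =\frac{2N}{(N+1)^2}\log(\gamma_N^{-1})\;.
\end{equation}

\begin{thm}
\label{thm:main}
Let $N\geq2$ and $d\geq1$. There are constants $C_N^\pm>0$, which depend only
on $N$ and $d$, such that for all $\rho$ and $\kappa$
satisfying~\eqref{eq:range},
\begin{equation}
\label{eq:main}
 C_N^-(\rho-\rhocrit)^{3/2}\exp\biggl\{\frac{\beta_Nd}{\rho-\rhocrit}\biggr\}
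 \leq c_F(N,d,\rho)\leq
 C_N^+(\rho-\rhocrit)^{3/2}\exp\biggl\{\frac{\beta_Nd}{\rho-\rhocrit}\biggr\}\;.
\end{equation}
Moreover, with $m$ as in Proposition~\ref{prop:sandwich} and uniformly in
$\kappa$,
\begin{equation}
\label{eq:sharp}
 c_F(N,d,\rho)\sim\frac{b_N}{1-\gamma_N}\,m^{-3/2}\gamma_N^{-m}
 \qquad\text{as }\rho\searrow\rhocrit\;.
\end{equation}
\end{thm}

\begin{proof}
Proposition~\ref{prop:trees} gives $t_{j-1}/t_j\to\gamma<1$, so
$S_j\sim t_j/(1-\gamma)$ by the Stolz--Ces\`aro lemma. In particular,
$S_j\asymp(1+j)^{-3/2}\gamma^{-j}$ for all $j\geq0$.
Hence~\eqref{eq:sandwich} becomes
\begin{equation}
\label{eq:lambda}
 c_F=S_m\Bigl[1+\cO\bigl((1+\lambda)^{N-1}\gamma^\lambda\bigr)\Bigr]
 \asymp(1+\lambda)^{-3/2}\gamma^{-N\lambda}\;,
\end{equation}
where we used that the error term is nonnegative and bounded for
$\lambda\geq0$.

By~\eqref{eq:aeps}, $\max\{a,0\}$ differs from $d/(N+1)$ by at most
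$\delta/2\leq\eps/2$. Furthermore,
\begin{equation}
\label{eq:kappa}
 \frac1\eps-\frac2{(N+1)\delta}=\frac{2(N-1)\kappa}{(N+1)\delta\eps}
 \in\Bigl[0,\frac12\Bigr]\;.
\end{equation}
Therefore
\[
 \lambda=\frac{2d}{(N+1)^2\,\delta}+\cO(1)\;.
\]
Since $\lambda\geq0$ and $\delta\leq2$, this also gives
$1+\lambda\asymp1/\delta$. Substituting in~\eqref{eq:lambda}
proves~\eqref{eq:main}. Finally, $\lambda\to\infty$ as $\delta\to0$, so that
$c_F\sim S_m$, which is~\eqref{eq:sharp}.
\end{proof}

\begin{rmk}
\label{rmk:beta}
The tabulated values $\gamma_2\approx0.4026975$ and $\gamma_3\approx0.3551817$
\cite[A240943, A261340]{OEIS} give
\[
 \beta_2\approx0.40425\;,\qquad\beta_3\approx0.38817\;.
\]
The values $0.8085063$ and $1.164517$ stated in~\cite[Thms.~4.18 and~4.20]{BK}
result from inserting $\gamma_N$ in place of $\alpha_N$ in the first expression
in~\eqref{eq:beta}. With these values, the lower bound in~\eqref{eq:main} is
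false. This can be seen without the tables: $\gamma_N\geq2^{-N}$ already
implies $\beta_2\leq\frac89\log2<0.62$ and $\beta_3\leq\frac98\log2<0.78$.

For $N=2$, the slip is that binary trees with $2n+1$ vertices are counted
in~\cite{BK} by the Wedderburn--Etherington number $w_{2n+1}$. These numbers
are indexed by leaves, so the correct count is $t_n=w_{n+1}$, as used
in~\cite[Sec.~7.1]{BB}. In Example~\ref{ex:small}, the former choice would give
$61$ negative full symbols other than $\Xi$, whereas there are $7$.
\end{rmk}

\begin{rmk}
The order $\delta^2$ in~\eqref{eq:range} cannot be improved. The proof
of~\eqref{eq:lambda} only uses $0\leq\kappa\leq\delta/2$. In this larger range,
the difference in~\eqref{eq:kappa} is comparable to $\kappa/\delta^2$, so the
upper bound in~\eqref{eq:main} fails if $\kappa/\delta^2\to\infty$.
\end{rmk}

\subsection{Counting Distinct Homogeneities}

The other growth estimate of~\cite{BK} can also be read off
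from~\eqref{eq:hom}. We obtain it with $\min\{d,2\}$ in place of $d$ in the
upper bound.

\begin{cor}
\label{cor:hF}
Fix $\rho\in(\rhocrit,2]$ and let $\nu=\frac{\rho+d}{N+1}(\rho-\rhocrit)^{-1}$.
For all sufficiently small $\kappa>0$, one has $m=\lfloor\nu\rfloor$ and
\[
 \nu\leq h_F\leq1+\min\{d,2\}N\nu\;.
\]
\end{cor}

\begin{proof}
The number $m$ is the largest integer strictly below
$1+Na/\eps=-\alpha_0/\eps>0$. This ratio decreases strictly to $\nu$ as
$\kappa\searrow0$, so $m=\lfloor\nu\rfloor$ for small $\kappa$. The full
symbols provide the $m+1$ negative homogeneities $\alpha_0+n\eps$,
$0\leq n\leq m$, which proves the lower bound. By~\eqref{eq:hom}
and~\eqref{eq:constraints}, the homogeneity of a negative symbol other than
$\Xi$ is determined by $n\in\{1,\dots,m\}$, $r\in\{0,\dots,N-1\}$ and
$|k|_\fs\in\{0,1\}$. If $d=1$, then $(N-1)a\leq\rhocrit<1$, and only
$|k|_\fs=0$ occurs.
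\end{proof}

\begin{rmk}
We have $\nu=\frac{2Nd}{(N+1)^2\delta}+\frac1{N+1}$. For $\kappa$ as in
Corollary~\ref{cor:hF}, \eqref{eq:sharp} thus shows that the ratio of the two
sides of~\eqref{eq:law} is asymptotic to a constant times
$\gamma_N^{\nu-\lfloor\nu\rfloor}$. It oscillates and has no limit as
$\rho\searrow\rhocrit$.
\end{rmk}

\end{document}
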